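# Characteristic simple quotients of $F_2$: alternating groups of $N^{1-o(1)}$ degrees, and all large Lie ranks

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *characteristic quotient* of the free group $F_2$ is a group $F_2/C$ with $C$ characteristic.

**Previous results.** Chen, Lubotzky and Tiep [CLT] proved that $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$ are characteristic quotients for all prime powers $q\ge7$. Hanany [H] proved two further results.

* Infinitely many alternating groups occur. Their degrees are sizes of orbits on varieties over $\mathbb F_p$. These sizes are not computed, and only polynomial growth of the sequence is asserted.
* $\mathrm{PSL}_n(q)$ occurs for infinitely many $q$ when $n\geq3$ is a triangular number.

To my knowledge these are the best results for $F_2$. For related work in higher genus see [FL, DGS].

**New results.** We improve both of Hanany's theorems.

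**Theorem A.** *Let $p\ge5$ be prime. Let $d_1,\dots,d_k$ ($k\ge0$) be distinct positive integers with $b=\sum_j(d_j+1)\le (p-3)/2$. Then $A_n$ is a characteristic quotient of $F_2$ for*
$$n=\frac{(k+2)!}{2}\,d_1\cdots d_k\,(2p-1-b)^2 .$$

**Theorem B.** *For all large $N$, the number of $n\le N$ such that $A_n$ is a characteristic quotient of $F_2$ is at least*
$$N\exp\big(-4\sqrt{\log N\,\log\log N}\big)=N^{1-o(1)}.$$

**Theorem C.** *Let $n\ge3$, and suppose that $n\not\equiv4,8\pmod{12}$ or that $n$ is sufficiently large. Then $\mathrm{PSL}_n(q)$ is a characteristic quotient of $F_2$ for all but finitely many primes $q\equiv1\pmod{2n}$. So is $\mathrm{PSU}_n(q)$, for all but finitely many primes $q\equiv-1\pmod{2n}$.*

Hanany conjectures that $A_n$ occurs for all large $n$. I do not prove that conjecture. Theorem B attains the exponent it predicts, which is the largest possible. Theorem C proves its analogue for linear and unitary groups: all but finitely many ranks occur. The threshold for $n$ in Theorem C is ineffective.

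**Methods.** As in [CLT, H], Theorem A uses the isomorphism $B_4/Z(B_4)\cong\mathrm{Aut}^+(F_2)$ of [DFG]. We follow Hanany's outline: prove that an action of $B_4$ is primitive, apply a theorem on fixed points, and extend by reversing tuples. Our actions and the primitivity argument are different. They come from rational functions with one dominant pole, where the whole orbit can be determined. Theorem C replaces quantum representations by rigid local systems [Kat]. The classification of finite simple groups enters through [BG] and [W].

## 2. Hurwitz sets with one dominant pole

Permutations in tuples act on *letters* and are composed from left to right. For a finite set $D=\{d_1,\dots,d_k\}$ of positive integers, put $b(D)=\sum(d_j+1)$. Let $r\ge2$ and $e_1,\dots,e_r\ge b(D)+2$, and put
$$\delta=1+\sum_i(e_i-1)-b(D).$$
Then $\delta>d_j$ for all $j$.

Let $\mathcal H(e_1,\dots,e_r;D)$ be the set of isomorphism classes of transitive tuples $(g_1,\dots,g_r)$ on $\delta+\sum d_j$ letters such that $g_i$ is an $e_i$-cycle and $g_1\cdots g_r$ has cycle type $(\delta,d_1,\dots,d_k)$. Braids act on tuples by
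$$\sigma_i:(g_i,g_{i+1})\mapsto(g_ig_{i+1}g_i^{-1},g_i).$$

Fix distinct $v_1,\dots,v_r\in\mathbb C$. By Riemann's existence theorem and the Riemann–Hurwitz formula, these classes correspond to rational functions $f$, up to affine changes of $x$, with
$$df=c\,\phi\,dx,\qquad \phi=\prod_{i=1}^r(x-z_i)^{e_i-1}\prod_{j=1}^k(x-w_j)^{-d_j-1},\qquad f(z_i)=v_i. \tag{1}$$
Here $c\neq0$ and the points $z_i,w_j$ are distinct. An automorphism of $f$ fixes $z_1,z_2,\infty$, so the tuples have no nontrivial automorphisms.

**Proposition 2.1.** *We have*
$$|\mathcal H(e_1,\dots,e_r;D)|=\delta^{r-2}\,\frac{(k+r-2)!}{(r-2)!}\,d_1\cdots d_k .$$
*For $r\ge3$ the pure braid group acts transitively on this set.*

The case $k=0$ is classical. For related counts and irreducibility results for differentials with residue conditions see [BR, CP, M].

*Proof.* Let $\overline M=\overline M_{0,r+k+1}$, with markings $z_i,w_j,\infty$ of *weights* $e_i-1$, $-d_j-1$, $-\delta-1$. The weights sum to $-2$.

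On a component $C$ of a stable curve, give each node the total weight of the markings beyond it. Let $\omega_C$ be the differential, unique up to a scalar, whose orders at the special points are their weights. We choose the coordinate on $C$ so that the special point leading to the marking $\infty$ is at infinity.

For a marking $y$, let $L_y$ be the cotangent line bundle and $\psi_y$ its class. Kapranov's birational morphism $\overline M\to\mathbb P^{r+k-2}$ puts $y$ at infinity and records the positions of the other markings as seen on the component of $y$. It pulls $\mathcal O(1)$ back to $L_y$ [Kap]. In particular $L_y$ is nef and big.

In the model for $w_j$, let the other markings have positions $u_y$ and weights $a_y$. Up to sign, the residue at $w_j$ is the coefficient of $t^{d_j}$ in $\prod_y(1-u_yt)^{a_y}$. This is a translation-invariant homogeneous polynomial of degree $d_j$, so it defines a section $R_j$ of $L_{w_j}^{d_j}$. Let $Z$ be the common zero scheme of the $R_j$, and let $Z^\circ$ be its part outside the boundary. Thus $Z^\circ$ is the locus where $\phi\,dx$ is exact.

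*Step 1: the curves in $Z$.* Suppose that all finite special points of a component $C$ are markings $w_j$. By stability there are at least two. If their residues vanish, a primitive of $\omega_C$ has degree $\sum d_j$, summed over these markings. But it takes its value at infinity with multiplicity $\sum(d_j+1)-1>\sum d_j$, which is impossible.

So on a curve in $Z$, each node separates some $z_i$ from $\infty$. Since $e_i-1>b(D)$, every finite special point other than a $w_j$ has positive weight. For the same reason, the finite weights on each component have positive sum.

*Step 2: smoothness.* Write $\omega_C=\phi_C\,dx$, where $\phi_C$ has $s$ distinct zeros and $k'$ finite poles. The derivatives of $\phi_C$ with respect to these points $y$ span the space $E=\langle\phi_C/(x-y)\rangle$, of dimension $s+k'$. The kernel of the residue map $E\to\mathbb C^{k'}$ consists of derivatives of rational functions.

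Suppose that $h$ is rational, $h'\in E$, and $h$ vanishes at the $s$ zeros of $\phi_C$. Comparing orders shows that $h/\phi_C$ has no pole on $\mathbb P^1$, so it is constant. Hence the rational functions $h$ with $h'\in E$ form a space of dimension at most $s+1$. The kernel of the residue map therefore has dimension at most $s$, and the residue map is onto.

It follows that the $R_j$ vanish transversally on every stratum of $\overline M$. So $Z$ is smooth of dimension $r-2$, and $Z^\circ$ is dense in it. The class of $Z$ is $\prod_j d_j\psi_{w_j}$. By the multinomial formula for $\psi$-classes,
$$\int_Z\psi_\infty^{r-2}=\frac{(k+r-2)!}{(r-2)!}\,d_1\cdots d_k. \tag{2}$$

*Step 3: transitivity.* Let $r\ge3$ and $\mathcal E=\bigoplus_j L_{w_j}^{-d_j}$. Since $k<\dim\overline M$, Kawamata–Viehweg vanishing gives $H^i(\overline M,\Lambda^i\mathcal E)=0$ for $1\le i\le k$. The Koszul resolution then gives $H^0(\mathcal O_Z)=\mathbb C$. So the smooth variety $Z$ is irreducible. The space of functions (1), with the distinct values $v_i$ allowed to vary, is therefore connected. This is the asserted transitivity.

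*Step 4: the count.* For a configuration $(z,w)$ representing a point of $Z^\circ$, take $f'=\phi$ and set
$$\Phi(z,w)=(f(z_i))_i\in\mathbb C^r/\mathbb C(1,\dots,1).$$
This is homogeneous of degree $\delta$, so its coordinates are sections of $L_\infty^\delta$ over $Z^\circ$. We show that they extend to $Z$ without a common zero.

Approach a point of $Z$, normalizing the configurations so that they converge to $(z^0,w^0)$ with entries not all equal. Away from the limit points, $\phi\,dx$ converges locally uniformly to $\omega_C$, where $C$ is the component containing $\infty$. So, with suitable constants, $f$ converges there to a rational primitive $f^0$ of $\omega_C$.

Choose a ray from $z_i$ making an angle at least $\pi/(k+2)$ with every $w_j-z_i$. On this ray $|x-w_j|\ge c_k|x-z_i|$ with $c_k>0$. Since $e_i-1>b(D)$, the functions $\phi$ are uniformly bounded on the initial segment of length $1$. Integrating over the initial segment of length $\epsilon$, and letting $\epsilon\to0$, gives $f(z_i)\to f^0(z_i^0)$. Thus $\Phi$ extends continuously, hence holomorphically.

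By Step 1, the $z_i^0$ are exactly the zeros of $\omega_C$. Say $\omega_C$ has $s$ distinct zeros and $k'$ finite poles, so that $s+k'\ge2$. The multiplicities of $f^0$ at these zeros sum to $\deg f^0+s+k'-1>\deg f^0$. So the values $f^0(z_i^0)$ are not all equal.

We obtain a morphism $Z\to\mathbb P^{r-2}$ that pulls $\mathcal O(1)$ back to $L_\infty^\delta$. Its general fibre is reduced, lies in $Z^\circ$, and is in bijection with $\mathcal H(e_1,\dots,e_r;D)$. The count follows from (2). ∎

**Lemma 2.2.** *Let $(u,v)\in\mathcal H(e_1,e_2;J)$ and $m=|J|$. The supports of $u$ and $v$ share $m+1$ letters. These can be numbered $y_0,\dots,y_m$ so that*
$$y_{i-1}u^{\alpha_i}=y_i,\qquad y_iv^{\beta_i}=y_{i-1}\qquad(1\le i\le m),$$
*where $\alpha_i,\beta_i\ge1$ and $\sum(\alpha_i+\beta_i)=b(J)$, and so that $y_0v$ lies on the longest cycle of $uv$.*

*Proof.* There are $e_1+e_2-m-1$ letters in all, so $m+1$ are common.

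Start at a common letter $y$. Its $uv$-orbit follows $u$ towards the next common letter, say $\alpha$ steps away. It skips that letter and follows $v$ from it to the next common letter, say $\beta$ steps further. This takes $\alpha+\beta-1$ applications of $uv$. In the same way, every cycle of $uv$ contains a common letter. There are $m+1$ cycles, so each contains exactly one, and the path just described returns to $y$.

Number the common letters in the cyclic order of $u$, with $y_m$ on the longest cycle. Then the numbers $\alpha_i+\beta_i-1$ are the elements of $J$, and the cycle through $y_m$ contains $y_0v$. ∎

## 3. The action of $B_4$

Fix $p$, $D=\{d_1,\dots,d_k\}$ and $b$ as in Theorem A. Put $e=(p+1)/2$, so that $b\le e-2$, and let
$$\Omega=\mathcal H(e,e,e,e;D).$$
Here $\delta=2p-1-b$. By Proposition 2.1, $|\Omega|=n$ and the pure braid group is transitive on $\Omega$. Write $T_i=\sigma_i^2$. It conjugates $g_i$ and $g_{i+1}$ by their product, so it fixes every point where these have disjoint supports.

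**Lemma 3.1.** *Let $(g_1,\dots,g_4)\in\Omega$, and suppose that the supports of $g_1$ and $g_2$ meet. On the union of these supports, $(g_1,g_2)$ is an element $\mathfrak p$ of $\mathcal H(e,e;J)$ for some $J\subseteq D$.*

*Conversely, fix such a pair $\mathfrak p$, put $\ell=p-b(J)$, and let $\Omega(\mathfrak p)$ be the set of points giving $\mathfrak p$. The cycles of $T_1$ on $\Omega(\mathfrak p)$ have length $\ell$ and correspond bijectively to $\mathcal H(\ell,e,e;D\setminus J)$. The centralizer of $\sigma_1$ is transitive on $\Omega(\mathfrak p)$, in the sense that it can carry any point of this set to any other.*

*Proof.* Take $f$ as in (1), and a disc $\Delta$ containing only the critical values $v_1,v_2$, with boundary monodromy $g_1g_2$. The points $z_1,z_2$ lie in one component $\Sigma$ of $f^{-1}(\Delta)$. The complementary components of $\Sigma$ are discs, one for each cycle of $g_1g_2$ on the union of the supports.

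Let $U$ be such a disc not containing $\infty$, and let $c$ be the length of its cycle. The boundary of $U$ covers $\partial\Delta$ with degree $-c$. By the argument principle, the total order of $df$ in $U$ is $-c-1<0$. Since $e-1>b$, the disc $U$ contains neither $z_3$ nor $z_4$. So the component of $f^{-1}(\mathbb P^1\setminus\Delta)$ adjacent to $\partial U$ is branched only over $\infty$. It is therefore a disc with a single pole, and it equals $U$. Hence $c\in D$, and $g_3,g_4$ fix the letters of this cycle.

Let $J$ be the set of these lengths. By Riemann–Hurwitz for $\Sigma$, the one remaining cycle $h$ has length $\ell=p-b(J)$. This proves the first assertion. Deleting the short cycles leaves a triple $(h,g_3,g_4)\in\mathcal H(\ell,e,e;D\setminus J)$.

Conversely, glue $\mathfrak p$ to any such triple by identifying the long cycle of its product with $h$. There are $\ell$ identifications. They give distinct points of $\Omega$, because neither the pair nor the triple has automorphisms, and $T_1$ permutes them cyclically.

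Finally, take pure braids on three strands and double the first strand. The resulting braids commute with $\sigma_1$ and preserve $\mathfrak p$. They act on the triples in the usual way, hence transitively by Proposition 2.1. ∎

The same statements hold for the other adjacent pairs. Put $\tau_i=T_i^{(p-1)!}$, and let $\Omega_i$ be the set of points where the supports of $g_i$ and $g_{i+1}$ share exactly one letter. This is the case $J=\emptyset$, where $\mathfrak p$ is unique. Lemma 3.1 gives:

* $\tau_i$ has order $p$ and support $\Omega_i$. On $\Omega_i$ it generates the same group as $T_i$.
* The centralizer of $\sigma_i$ is transitive on $\Omega_i$.
* $|\Omega_i|=p\,|\mathcal H(p,e,e;D)|$.

By Proposition 2.1, therefore,
$$\frac{|\Omega_i|}{n}=\frac{2p}{(k+2)\delta}\le\frac59. \tag{3}$$
For the inequality, use $\delta=2p-1$ and $p\geq5$ when $k=0$, and $\delta>3p/2$ when $k\ge1$.

### Staircases

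A factorization of a $p$-cycle into two $e$-cycles sharing one letter is determined by the support of the first factor, and also by that of the second. This support can be any arc of $e$ consecutive letters. So the points $P\in\Omega_1\cap\Omega_3$ arise by factoring the entries of pairs
$$(u,v)=(g_1g_2,\,g_3g_4)\in\mathcal H(p,p;D).$$
In particular, such points exist.

Put $I=\{0,\dots,e-1\}\subset\mathbb Z/p$. Label the support of $u$ by $\mathbb Z/p$ so that $u$ adds $1$ and $g_2$ has support $I$. Label the support of $v$ so that $v$ adds $1$ and $g_3$ has support $I$. Each common letter has two labels, which gives a set $Y(P)\subset(\mathbb Z/p)^2$. By construction:

* $Y(P)$ determines $P$.
* $T_1$ and $T_3$ translate $Y(P)$ by one step, horizontally and vertically respectively.
* $P\in\Omega_2$ if and only if $|Y(P)\cap I^2|=1$.

By Lemma 2.2, $Y(P)$ is a *staircase*. This means that it lies in a box whose side lengths are at most $e-2$, and that within the box its second coordinate strictly decreases as its first strictly increases. Call a translate of $I^2$ a *window*.

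**Lemma 3.2.** *A staircase $Y$ is determined by the set of windows containing exactly one of its points.*

*Proof.* A vertical strip $(i+I)\times\mathbb Z/p$ meets $Y$ if and only if it contains such a window: put the bottom row of the window through the highest point of $Y$ in the strip. The set of these $i$ is the arc from $x_{\min}-e+1$ to $x_{\max}$. It has at most $2e-2<p$ elements, so it determines $x_{\min}$ and $x_{\max}$. The same argument works with horizontal strips.

Thus two staircases $Y,Y'$ with the same windows have the same bounding box. Order this box coordinatewise, and let $y\in Y$. The windows $y+I^2$ and $y-I^2$ meet the box in the points $\ge y$ and $\le y$ respectively. Each contains exactly one point of $Y$. So there are $y',y''\in Y'$ with $y'\le y\le y''$. Distinct points of a staircase are incomparable, so $y\in Y'$. By symmetry $Y=Y'$. ∎

The proof also shows that some vertical strip and some horizontal strip miss $Y$.

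**Proposition 3.3.** *The action of $B_4$ on $\Omega$ is primitive.*

*Proof.* Consider an invariant partition into blocks.

*Case 1: $\tau_1$ stabilizes no block that meets $\Omega_1$.* A block containing a point outside $\Omega_1$ is stabilized by $\tau_1$. So $\Omega_1$ is a union of blocks, and so are its translates $\Omega_2$ and $\Omega_3$.

Let $P\in\Omega_1\cap\Omega_3$ and let $Q$ lie in its block. Then $Q\in\Omega_1\cap\Omega_3$. For all $i,j$, the point $T_1^iT_3^jP$ lies in $\Omega_2$ if and only if $T_1^iT_3^jQ$ does. By Lemma 3.2, $Y(P)=Y(Q)$, so $P=Q$. The blocks are singletons.

*Case 2: $\tau_1$ stabilizes some block that meets $\Omega_1$.* Its centralizer is transitive on its support, so it stabilizes every block. Hence so does its conjugate $\tau_2$.

We claim that $T_1$ stabilizes every block. By Lemma 3.1, it suffices to find, for each $\mathfrak p\in\mathcal H(e,e;J)$, one point of $\Omega(\mathfrak p)$ whose block contains a fixed point of $T_1$.

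Choose $(h,g_3,g_4)\in\mathcal H(\ell,e,e;D\setminus J)$ such that $h$ and $g_3$ share exactly one letter $y$. Such a triple is obtained by factoring the first entry of an element of $\mathcal H(\ell+e-1,e;D\setminus J)$. Glue $\mathfrak p=(g_1,g_2)$ to it so that $y=y_0g_2$, in the notation of Lemma 2.2. The resulting point $P$ lies in $\Omega_2$.

The $p$-cycle $g_2g_3$ runs through the support of $g_2$ in order, from $y$ to $y_0$. So the letters it shares with $g_1$ lie on an arc of at most $b+1\le e-1$ letters. The complementary arc has at least $e$ letters, and a power of $\tau_2$ rotates the support of $g_2$ into it. The new point lies in the block of $P$. Its first two entries have disjoint supports, so $T_1$ fixes it. This proves the claim.

The normal closure of $T_1$ is the pure braid group, which is transitive. So there is only one block. ∎

**Proposition 3.4.** *The image $G$ of $B_4$ in $\mathrm{Sym}(\Omega)$ contains $A_n$.*

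*Proof.* We use [BG, Corollary 2]. It says that if a primitive group $G$ has an element of prime order $p$ fixing a proportion greater than $1/\sqrt{p+1}$ of the points, then $A_m^t\le G\le S_m\wr S_t$. The action is the product action on $\Gamma^t$, where $\Gamma$ is the set of $j$-subsets of an $m$-set and $1\le j<m/2$. By (3), this applies to $\tau_i$, since $4/9>1/\sqrt6$.

*We show that $t=1$.* An element outside $S_m^t$ fixes a proportion at most $1/|\Gamma|\le1/3$ of the points. So $\tau_i\in S_m^t$, and each of its components has a fixed point. The centralizer of $\tau_i$ is transitive on $\Omega_i$, so every point of $\Omega_i$ is moved in the same number of coordinates. Hence $\tau_i$ is nontrivial in exactly one coordinate $c_i$, and $\sigma_i$ fixes the index $c_i$.

A staircase can be translated off a window either horizontally or vertically. So neither $\tau_1$ nor $\tau_3$ preserves $\Omega_2$, and neither commutes with $\tau_2$. Thus $c_1=c_2=c_3$, and $G$ fixes this index. Primitivity forces $t=1$.

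*We show that $j=1$.* On $\Omega_2$, the element $\sigma_2$ preserves each $p$-cycle of $T_2$ and commutes with it. So $\sigma_2^p$ is trivial on $\Omega_2$, and $\sigma_2^p$ and $\tau_2$ have disjoint supports.

Also $\sigma_2^p\ne1$. Indeed, choose $P\in\Omega_1\cap\Omega_3$ with $Y(P)$ missing $\mathbb Z/p\times I$. Then the support of $g_3$ is disjoint from those of $g_1$ and $g_2$, so $\sigma_2^pP=(g_1,g_3,g_2,g_4)\notin\Omega_1$.

View both elements in $S_m$. Then $\sigma_2^p$ sends some $x$ to $x'\ne x$. Since $\tau_2$ has a cycle of length $p\ge5$, it sends some $y$ to $y'\neq y$ with $y,y'\notin\{x,x'\}$. If $j\ge2$, a $j$-subset containing $x,y$ but not $x',y'$ is moved by both elements. This is a contradiction. ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem A.* By [DFG] (see [CLT, §2.2]), the elements $x=\sigma_1\sigma_3^{-1}$ and $y=\sigma_2x\sigma_2^{-1}$ freely generate a normal subgroup $F$ of $B_4$. Conjugation by $B_4$ induces all automorphisms of $F$ that have determinant $1$ on its abelianization. Moreover $\sigma_2y\sigma_2^{-1}=yx^{-1}y$.

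No staircase is invariant under a nonzero translation, so $T_1\ne T_3$ on $\Omega$. Thus $F$ acts nontrivially. Since $F$ is normal and lies in $[B_4,B_4]$, Proposition 3.4 shows that its image is $A_n$.

The involution
$$(g_1,g_2,g_3,g_4)\mapsto(g_4^{-1},g_3^{-1},g_2^{-1},g_1^{-1})$$
of $\Omega$ conjugates $\sigma_i$ to $\sigma_{4-i}^{-1}$. The corresponding automorphism of $B_4$ restricts to $(x,y)\mapsto(x,xy^{-1}x)$, which has determinant $-1$. The kernel of $F\to A_n$ is invariant under this automorphism and under $B_4$. It is therefore characteristic. ∎

*Proof of Theorem B.* Put $L=\log N$ and $k=\lfloor\sqrt{L/\log L}\rfloor$. Define $y>0$ by
$$(k+2)!\,y^k(16ky)^2=N.$$
Then $\log y\sim\sqrt{L\log L}$. Fix a prime $p\in[4ky,8ky]$.

Every set $D$ of $k$ primes not exceeding $y$ satisfies the hypothesis of Theorem A and gives a degree $n\le N$. Different sets give different degrees, because the squarefree part of $2n/(k+2)!$ is $\prod_{d\in D}d$. So the number of degrees is at least
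$$\binom{\pi(y)}{k}\ge\Big(\frac{y}{k\log y}\Big)^k .$$
The logarithm of the right side is
$$L-2k\log k-k\log\log y-2\log y+O(k)=L-\big(\tfrac72+o(1)\big)\sqrt{L\log L}.\qquad∎$$

## 5. Proof of Theorem C

The notation of this section is independent of the earlier ones. Let
$$W=\langle a,b,c\mid a^2,b^2,c^2\rangle .$$
Its subgroup $F$ of words of even length is free on $x=ab$ and $y=bc$. Define automorphisms of $W$ by their values on $(a,b,c)$:
$$\beta_1:(aba,a,c),\qquad\beta_2:(a,bcb,b),\qquad\iota:(c,b,a).$$
They send $(x,y)$ to $(x,xy)$, $(xy^{-1},y)$ and $(y^{-1},x^{-1})$. So they generate $\mathrm{Out}(F)=\mathrm{GL}_2(\mathbb Z)$. The $\beta_i$ fix $abc$, and $\iota$ inverts it.

We construct a representation of $W$ that is determined by the conjugacy classes of the images of $a,b,c$ and $abc$. That rigidity forces invariance under braids is a well-known principle. For odd $n$ our representations are essentially modules for the rank one double affine Hecke algebra [Ch], although we do not use this.

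### The multiplicities

**Lemma 5.1.** *For $n$ as in Theorem C there are integers $s\ge1$ and $m_1,m_2,m_3$ with*
$$s\equiv n\!\!\pmod2,\qquad\sum m_i=n,\qquad2\sum m_i^2=n^2-3s^2+4. \tag{4}$$

*Proof.* Use the first applicable row of this table.

| $n$ | $s$ | $(m_1,m_2,m_3)$ |
|---|---|---|
| $2t+1$ | $1$ | $(t+1,\ t,\ 0)$ |
| $8t\pm2$ | $2t$ | $(4t\pm2,\ 3t,\ t)$ |
| $3t$ | $t$ | $(t+1,\ t,\ t-1)$ |

In the remaining case $n=2h$, with $h$ even and $3\nmid h$. Put $M=h^2+3$, which is prime to $6$, and consider
$$X^2+Z^2+3U^2=M .$$
This form is alone in its genus, and it represents $M$. Siegel's mass formula and class number bound [Si] give $\gg_\epsilon M^{1/2-\epsilon}$ integer solutions. Only $O_\epsilon(M^\epsilon)$ of them have $XZ=0$. So for large $n$ there is a solution with $XZ\ne0$.

Since $M\equiv1\pmod3$, exactly one of $X,Z$ is divisible by $3$. We may therefore assume that $3\mid Z$, $Z>0$ and $X\equiv-h\pmod3$. Then (4) holds with
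$$s=\frac{2Z}3,\qquad m_{1},m_2=\frac{2h-X}3\pm U,\qquad m_3=\frac{2(h+X)}3.\qquad∎$$

Put $\ell=(n-s)/2$. Consider the star-shaped graph with legs of lengths $1,1,1,2$. Let $\alpha$ be the vector with entry $n$ at the centre, $\ell$ on each short leg, and $m_2+m_3,\ m_3$ on the long leg. For the Cartan form, (4) gives
$$(\alpha,\alpha)=n^2-6\ell(n-\ell)+\sum m_i^2=2. \tag{5}$$
This graph is of hyperbolic type, so every integer vector of norm $2$ is a real root [Kac, Proposition 5.10]. A root with positive central entry is nonnegative and weakly decreasing along each leg [CB, §1]. Hence $0\le\ell\le n$ and all $m_i\ge0$.

If some $m_i$ is zero, then (4) forces $s=1$. So for even $n$ all three $m_i$ are positive, and we put $r=3$. For odd $n$ we discard $m_3=0$ and the last vertex, and put $r=2$.

### The representation

Let $g=\gcd(m_1,\dots,m_r)$, which divides $n$, and let $\mu=(m_i/g)_i\in\mathbb Z^r$. Put $K=\mathbb Q(e^{\pi i/n})$. Let $\zeta\in K$ be a root of unity of order $2g$ if $\ell$ is odd, and of order $g$ if $\ell$ is even. In the second case $g$ is odd, by (5) modulo $4$. In both cases
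$$\zeta^g=(-1)^\ell,\qquad\zeta^j\ne\pm1\quad(0<j<g).$$

Extend $\mu$ to a basis of $\mathbb Z^r$. Define a homomorphism $\mathbb Z^r\to K^\times$ by sending $\mu$ to $\zeta$, and the other basis vectors to multiplicatively independent elements of absolute value $1$. Write it as $\nu\mapsto\xi^\nu=\prod\xi_i^{\nu_i}$. Then $\bar\xi_i=\xi_i^{-1}$, and
$$\xi^\nu\text{ is a root of unity only if }\nu\in\mathbb Z\mu. \tag{6}$$
In particular the $\xi_i$ are distinct.

We seek $\rho:W\to\mathrm{GL}(V)$, with $V=\mathbb C^n$, such that:

(∗) $\rho(a),\rho(b),\rho(c)$ have trace $s$, and $T=\rho(abc)$ is semisimple with eigenvalues $\xi_i$ of multiplicities $m_i$.

By [CB, Theorem 1.3], given semisimple conjugacy classes contain matrices with product $1$ if their determinants multiply to $1$ and their associated vector is a positive root. Here that vector is $\alpha$, and $\prod\xi_i^{m_i}=(-1)^{3\ell}$. So $\rho$ exists.

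On an invariant subspace, $T$ has determinant $\pm1$. By (6), its multiplicities there are $j\mu$ with $\zeta^j=\pm1$, so $j=0$ or $j=g$. Thus $\rho$ is irreducible.

The dimensions of the four conjugacy classes sum to
$$\tfrac32(n^2-s^2)+n^2-\sum m_i^2=2n^2-2 .$$
Deligne's rigidity criterion (see [CB, §1]) says that an irreducible solution with this dimension sum is the only solution up to conjugacy. So (∗) determines $\rho$. Writing $\rho^*$ for the dual, we obtain
$$\rho\circ\beta_1\cong\rho,\qquad\rho\circ\beta_2\cong\rho,\qquad\rho\circ\iota\cong\rho^*. \tag{7}$$

**Proposition 5.2.** *$\rho(F)$ is Zariski dense in $\mathrm{SL}_n$.*

*Proof.* The three involutions have the same determinant, so $\rho(F)\subset\mathrm{SL}_n$.

Let $P_i$ be the eigenprojections of $T$. By (6), the Zariski closure of $\mathbb C^\times\langle T\rangle$ is the torus $S=\{\sum t_iP_i:t_i\neq0\}$. Let $H$ be the group generated by the $\rho(W)$-conjugates of $S$. It is closed and connected, and it suffices to prove that $H=\mathrm{GL}(V)$.

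The quotient of $W$ by the normal closure of $abc$ is the Klein four-group $V_4$. So $W$ acts on $\mathrm{End}_H(V)$ through $V_4$. An eigenvector with a nontrivial character $\chi$ would give $\rho\cong\rho\otimes\chi$. Then one of $a,b,c$ would have trace zero, contrary to $s\ge1$. Hence $\mathrm{End}_H(V)=\mathbb C$. By Clifford's theorem $H$ is irreducible, and therefore reductive.

For odd $n$ we use Serre's theorem [Se, Proposition 5]. It says that a connected irreducible subgroup of $\mathrm{GL}(V)$ equals $\mathrm{GL}(V)$ if it contains the scalars and a one-parameter subgroup with weights $0,1$ of coprime multiplicities. Our multiplicities are $(n\pm1)/2$, so it applies.

Now let $n$ be even, so that $n\ge6$ and $r=3$. Write
$$\mathfrak h=\mathrm{Lie}\,H=\mathbb C\oplus\mathfrak s_1\oplus\dots\oplus\mathfrak s_f,\qquad V=V_1\otimes\dots\otimes V_f,$$
with the $\mathfrak s_j$ simple.

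*We show that $f=1$.* A semisimple element with nonzero components in two of the $\mathfrak s_j$ has at least three eigenvalues. So each $P_i$ involves exactly one $\mathfrak s_j$. Since $P_1+P_2+P_3=1$, they all involve the same one. Their conjugates generate $\mathfrak h$, so the Klein four-group permutes the $\mathfrak s_j$ transitively.

If $f>1$, one of $a,b,c$ permutes the factors without fixed points. Then $V\cong U\otimes U$, with this involution acting as $\pm$ the flip and the $P_i$ acting on one factor only. So $s=\dim U$, $s^2=n$, and $s$ divides every $m_i$. Now (4) gives $n\mid4$, a contradiction.

*We show that $\mathfrak h=\mathfrak{gl}(V)$.* For $i\ne j$, the space $\mathfrak h_{ij}=P_i\mathfrak hP_j$ lies in $\mathfrak h$, because it is a weight space of $S$. The Lie algebra generated by these spaces is a noncentral ideal, so it contains $\mathfrak s_1$. By Burnside's theorem, they generate $\mathrm{End}(V)$ as an associative algebra.

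Consider the products
$$\mathfrak h_{i_0i_1}\mathfrak h_{i_1i_2}\cdots\mathfrak h_{i_{l-1}i_l}$$
in which all three indices occur. Their span is a two-sided ideal. It contains $P_1\mathrm{End}(V)P_2\mathrm{End}(V)P_3\ne0$, so it is $\mathrm{End}(V)$.

We claim that such a product lies in $\mathfrak h$ when $i_0\ne i_l$. Some three consecutive indices $i,j,k$ are distinct. For these,
$$\mathfrak h_{ij}\mathfrak h_{jk}=[\mathfrak h_{ij},\mathfrak h_{jk}]\subset\mathfrak h_{ik},$$
so the middle index can be deleted. This settles $l=2$. For $l\ge3$ we induct, and must make a deletion that keeps all three indices. The deletion above does so unless $j$ occurs only once. In that case, since $i_0\neq i_l$, the index word contains $kijki$, $ikijk$ or $ijkik$. In the first two cases delete the $i$ next to $j$, and in the last delete the $k$ next to $j$. This proves the claim.

So $\mathfrak h$ contains $P_i\mathrm{End}(V)P_j$ for all $i\ne j$, and these spaces generate $\mathfrak{sl}(V)$. ∎

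### Reduction modulo primes

By the Nullstellensatz we may take $\rho$ to be defined over a number field $L\supset K$ that is Galois over $\mathbb Q$. Let $\gamma\in\mathrm{Gal}(L/\mathbb Q)$. Since (∗) determines $\rho$, we have $\rho^\gamma\cong\rho$ if $\gamma$ is trivial on $K$, and $\rho^\gamma\cong\rho^*$ if $\gamma$ is complex conjugation on $K$. These isomorphisms and those in (7) survive reduction modulo all but finitely many primes of $L$.

Let $\bar\rho$ be such a reduction, in characteristic $q\equiv\pm1\pmod{2n}$, and take $\gamma$ to be the Frobenius element. Then the Frobenius twist of $\bar\rho$ is isomorphic to $\bar\rho$ if $q\equiv1$, and to $\bar\rho^*$ if $q\equiv-1$. By the Lang–Steinberg theorem, $\bar\rho(F)$ is conjugate to a subgroup of $\mathrm{SL}_n(q)$ or $\mathrm{SU}_n(q)$ respectively.

By Weisfeiler's strong approximation theorem [W], almost every reduction of a finitely generated Zariski dense subgroup of $\mathrm{SL}_n(L)$ contains a conjugate of $\mathrm{SL}_n(q')$ or $\mathrm{SU}_n(q')$, for some power $q'$ of the residue characteristic. This applies to $\rho(F)$ by Proposition 5.2.

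Comparing Sylow $q$-subgroups gives $q'=q$. For $n\ge3$ and large $q$, neither of $\mathrm{SL}_n(q)$ and $\mathrm{SU}_n(q)$ contains a conjugate of the other, since that would force $\operatorname{tr}X=\operatorname{tr}X^{-1}$ throughout the smaller group. So $\bar\rho(F)$ is conjugate to $\mathrm{SL}_n(q)$ when $q\equiv1$, and to $\mathrm{SU}_n(q)$ when $q\equiv-1$.

Finally, (7) shows that the subgroup of $F$ on which $\bar\rho$ is scalar is invariant under $\beta_1,\beta_2$ and $\iota$. It is also normal, so it is characteristic. The quotient is $\mathrm{PSL}_n(q)$ or $\mathrm{PSU}_n(q)$ respectively. This proves Theorem C. ∎
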